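\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\go}{\mathcal G_{\mathcal O}}
\newcommand{\tu}{\tilde u}
\newcommand{\tv}{\tilde v}
\newcommand{\tz}{\tilde z}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\CAT}{CAT}
\numberwithin{equation}{section}

\begin{document}

\title[An optimal Minkowski inequality in genus two]{An optimal
Minkowski inequality for CAT(0) metrics in genus two}
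\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every CAT(0) surface of genus two has a homology basis
made of two crossing pairs of simple loops, with
$|\alpha_1||\beta_1|+|\alpha_2||\beta_2|\le\frac23(\sqrt2+1)\area$.
This strengthens the optimal systolic inequality of Katz and Sabourau
as Minkowski's second theorem strengthens his first, with no loss in
the constant.  The only extremal metric is the one glued from six flat
regular octagons.  The proof uses weighted Voronoi cells centered at
the Weierstrass points.
\end{abstract}

\maketitle

\tableofcontents

\section{Homology bases on surfaces of nonpositive curvature}
\label{s1}

Loewner's inequality, the oldest result of systolic geometry, bounds
the squared length of the shortest noncontractible loop of a
Riemannian torus by $2/\sqrt3$ times the area.  The same constant
controls two loops at once: the torus has a homology basis
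$\alpha,\beta$ with
\begin{equation}\label{keen}
\length(\alpha)\length(\beta)\le\tfrac2{\sqrt3}\area,
\end{equation}
see \cite{Ke, CK, He}.  This is an optimal Riemannian version of
Minkowski's second theorem.

In higher genus, Balacheff, Karam and Parlier \cite{BKP} bound the
product of the lengths of a homology basis in terms of the area.
Bounds for the individual lengths appear in \cite{BPS} and, for
hyperelliptic surfaces, in \cite{BMM1, BMM2}.  The constants in the
bounds for a full basis are not optimal.  For the systole $\sys$ alone,
that is, the least length of a noncontractible loop, there are optimal
results in nonpositive curvature \cite{KS06, KS15, KS26}.  For recent
bounds without curvature assumptions, see \cite{CV}.

Throughout, $\Sigma$ is the closed orientable surface of genus two.
By a \emph{$\CAT(0)$ metric} we mean one of the form $e^{2u}|dz|^2$ in
local conformal coordinates, with $u\not\equiv-\infty$ subharmonic.
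This includes smooth metrics of nonpositive curvature, and allows
conical singularities of angle at least $2\pi$.  The associated
distance induces the topology of $\Sigma$, and the universal cover is
a $\CAT(0)$ space \cite{Re}.  Katz and Sabourau \cite{KS06} proved the
optimal inequality
\begin{equation}\label{ks}
\sys^2\le\tfrac13(\sqrt2+1)\area
\end{equation}
for $\CAT(0)$ metrics on $\Sigma$.  Equality holds for a metric $\go$
on the Bolza surface, glued from six flat regular octagons.  The
octagons are the preimages of the faces of a cube under the double
cover branched at the centers of the faces.

Our purpose is to show that the constant in \eqref{ks} controls a whole
homology basis.  We write $|\gamma|$ for the least length of a loop
freely homotopic to $\gamma$.

\begin{definition}
A \emph{paired basis} consists of four simple loops
$\alpha_1,\beta_1,\alpha_2,\beta_2$ forming a basis of
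$H_1(\Sigma;\Z)$, such that any two of them meet at most once, and
$\alpha_i$ crosses $\beta_i$ for $i=1,2$.
\end{definition}

\begin{theorem}\label{main}
Every $\CAT(0)$ metric $\G$ on $\Sigma$ admits a paired basis
satisfying the optimal inequality
\begin{equation}\label{opt}
|\alpha_1|\,|\beta_1|+|\alpha_2|\,|\beta_2|
\le\tfrac23(\sqrt2+1)\area(\G).
\end{equation}
The basis can be chosen so that the inequality is strict, except
precisely when $\G$ is homothetic to $\go$.
\end{theorem}

All four lengths are at least $\sys$, so \eqref{opt} implies
\eqref{ks}.  Let $\ell_k$ be the $k$th \emph{successive minimum}: the
least $\ell$ such that the loops of length at most $\ell$ span a
subspace of dimension at least $k$ in homology, with coefficients in a
fixed field.

\begin{corollary}
Every $\CAT(0)$ metric on $\Sigma$ satisfies
\[
\ell_1\ell_4+\ell_2\ell_3\le\tfrac23(\sqrt2+1)\area,
\qquad
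\ell_1\ell_2\ell_3\ell_4\le\tfrac19(\sqrt2+1)^2\area^2.
\]
It also admits simple loops $\alpha,\beta$ crossing exactly once, with
$|\alpha||\beta|\le\frac13(\sqrt2+1)\area$.  All three constants are
optimal.
\end{corollary}

\begin{proof}
Among the three ways of pairing four positive numbers, the sum of the
products is least when the smallest is paired with the largest.  This
gives the first inequality, and the second follows by the
arithmetic-geometric mean inequality.  For the last statement take the
smaller term in \eqref{opt}.  The metric $\go$ shows optimality.
\end{proof}

From \cite{KS06} we borrow the averaging by the hyperelliptic
involution and the comparison of Voronoi cells with tangent polygons.
The use of such cells and of Euler's formula goes back to Bavard
\cite{Bav}.  Short arcs between Weierstrass points are also used to
build homology bases in \cite{BMM1}.  The difficulty here is that the
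four lengths may have very different orders of magnitude, so that much
of the area lies in thin tubes.  We locate the tubes in
Section~\ref{s3}, and in Section~\ref{s4} we give their cells more
weight.  The basis is constructed in Section~\ref{s2}, the area is
estimated in Section~\ref{s5}, and Theorem~\ref{main} is proved in
Section~\ref{s6}.

\begin{remark}
The curvature hypothesis cannot be dropped without changing the
constant, since $\go$ is not systolically extremal among all metrics
\cite{Sa}.  We do not determine the optimal constant in \eqref{opt}
for arbitrary metrics.  We also leave open whether the basis can
always be chosen canonical, that is, with $\alpha_1\cup\beta_1$
disjoint from $\alpha_2\cup\beta_2$.
\end{remark}

\section{Four short arcs between Weierstrass points}
\label{s2}

Until the end of Section~\ref{s5}, the metric is smooth, nonpositively
curved, and invariant under the hyperelliptic involution $J$.  Let $W$
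be the set of the six Weierstrass points, which we also regard as
points of $S^2=\Sigma/J$.  Let $X$ be the universal cover of $\Sigma$.
A lift $\tv\in X$ of a point $v\in W$ is called a \emph{site}.  The
geodesic symmetry $\sigma_{\tv}$ at a site is a lift of $J$.  These
symmetries generate a group $\Gamma$ of isometries with
$X/\Gamma=S^2$.

We use the classical description of $H_1(\Sigma;\Z_2)$, see
\cite[Ch.~IIIa]{Mu}.  A path joining distinct points $u,v\in W$ forms,
together with its image under $J$, a loop whose class we denote by
$\{u,v\}$.  Every nonzero class is a unique such pair.  We have
$\{u,v\}+\{v,w\}=\{u,w\}$, where $\{u,u\}=0$, and three disjoint pairs
add up to zero.  The intersection number of two pairs is the parity of
the number of their common points.  In particular:
\begin{equation}\label{sep}
\begin{minipage}{0.82\textwidth}
the projection of a loop of class $h$ meets every path in $S^2$ from a
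point of the pair $h$ to a point of $W\setminus h$.
\end{minipage}
\end{equation}
Let $\lambda(h)$ be half the least length of a loop of class $h$.
Thus $\dist(u,v)\ge\lambda(\{u,v\})$.

Set $V_0=0$.  For $j=1,\dots,4$, let $e_j$ be a shortest arc in $S^2$
among those joining a pair of Weierstrass points which is not in
$V_{j-1}$.  Denote this pair by $[e_j]$, and let $V_j$ be spanned by
$V_{j-1}$ and $[e_j]$.  The lengths $\lambda_j$ of the arcs satisfy
$\lambda_1\le\lambda_2\le\lambda_3\le\lambda_4$.  The preimage of
$e_j$ in $\Sigma$ is a closed geodesic $\gamma_j$ of length
$2\lambda_j$.

\begin{lemma}\label{levels}
If $h\notin V_{j-1}$, then $\lambda(h)\ge\lambda_j$.
\end{lemma}

\begin{proof}
Take a shortest loop whose class is not in $V_{j-1}$.  It is simple,
for otherwise it splits into two shorter loops, and it is
nonseparating.  In genus two, every nonseparating simple loop is
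homotopic to the preimage of an arc joining two distinct points
$u,v\in W$ \cite{HS}.  The corresponding deck transformation is
$\sigma_{\tu}\sigma_{\tv}$ for suitable lifts.  It translates the line
through $\tu$ and $\tv$ by $2\dist(\tu,\tv)\ge2\lambda_j$, and this is
the length of the loop.
\end{proof}

Let $P$ be the pair such that $V_3=P^\perp$.  Define
\[
S=\begin{cases}
\lambda_1\lambda_2+\lambda_3\lambda_4
 &\text{if $[e_1]\cap[e_2]\ne\emptyset$},\\
\lambda_1\lambda_4+\lambda_2\lambda_3
 &\text{if $[e_1]\cap[e_2]=\emptyset$ and $P=[e_1]$},\\
\lambda_1\lambda_3+\lambda_2\lambda_4
 &\text{otherwise}.
\end{cases}
\]

\begin{lemma}\label{basis}
The loops $\gamma_j$, suitably ordered, form a paired basis with
$|\alpha_1||\beta_1|+|\alpha_2||\beta_2|\le4S$.
\end{lemma}

\begin{proof}
Each arc $e_j$ is minimizing, hence simple.  It has no Weierstrass
point in its interior, since such a point would cut it into two shorter
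arcs with classes in $V_{j-1}$.

Suppose that the interiors of $e_i=[a,b]$ and $e_j=[u,v]$ meet at a
point $z$, where $i<j$.  They cross transversally, so a path switching
arcs at $z$ is not minimizing.  We may assume $|za|\le|zb|$ and
$|zu|\le|zv|$.  Then $\dist(u,a)<|zu|+|za|\le\lambda_j$, so that
$\{u,a\}\in V_{j-1}$ and $\{v,a\}\notin V_{j-1}$.  Hence
$\lambda_j<|zv|+|za|$, that is, $|zu|<|za|$.  Now both $\dist(u,a)$ and
$\dist(u,b)$ are less than $\lambda_i$.  This gives
$\{a,b\}\in V_{i-1}$, a contradiction.

Thus the $\gamma_j$ are simple, and two of them meet at most once.
Since their classes are independent, the arcs form a forest on $W$
with two components, each having an odd number of vertices.  A loop
around one component exchanges the sheets of $\Sigma\to S^2$, so the
complement of $F=\bigcup\gamma_j$ is connected.  By duality,
$H_1(F;\Z)\to H_1(\Sigma;\Z)$ is injective with torsion-free cokernel.
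Both groups have rank four, so the $\gamma_j$ form an integral basis.

The Pfaffian of their intersection matrix is nonzero, so they split
into two crossing pairs.  If $[e_1]$ meets $[e_2]$, then $S$ is the
largest of the three possible sums of products of the $\lambda_j$.
Otherwise $\gamma_1$ is not paired with $\gamma_2$, and
$\lambda_1\lambda_3+\lambda_2\lambda_4$ is the larger of the two
remaining sums.  Finally, if $P=[e_1]$, then $\gamma_1$ can only be
paired with $\gamma_4$.
\end{proof}

Put $\tau=\tan\frac\pi8=\sqrt2-1$.  The next three sections prove the
following estimate.

\begin{proposition}\label{key}
We have
\begin{equation}\label{defect}
\tfrac12\area(\Sigma)\ge
6\tau\lambda_1^2+\tfrac54\,(S-2\lambda_1^2).
\end{equation}
\end{proposition}

Since $S\ge2\lambda_1^2$ and $3\tau=1.2426\ldots<\frac54$, this gives
$\area(\Sigma)\ge6\tau S$.  By Lemma~\ref{basis}, inequality
\eqref{opt} follows for smooth invariant metrics.

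\section{Distinguishing two pairs of Weierstrass points}
\label{s3}

\begin{definition}
A \emph{circuit} is a loop in $\Sigma$ made either of one geodesic
segment from a Weierstrass point to itself, or of two geodesic segments
joining two distinct Weierstrass points.  These one or two points are
its \emph{vertices}.  We require its class to be a pair containing no
vertex.  Its \emph{size} is the length of its longest segment.
\end{definition}

A circuit of size $d$ and class $h$ lies within distance $d/2$ of its
set of vertices, and satisfies $\lambda(h)\le d$.  Let
$\lambda_*=\lambda_2$ if $[e_1]$ meets $[e_2]$, and
$\lambda_*=\lambda_3$ otherwise.  Let $\Lambda$ be the minimum of
$\lambda_*$ and of the sizes of all circuits.  Then
$\Lambda\ge\lambda_1$.

We define a connected graph $Z\subset S^2$ and a set $C\subset W$ as
follows.
\begin{itemize}
\item If $\Lambda<\lambda_*$, then $Z$ is the projection of a circuit
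of size $\Lambda$, and $C$ is its set of vertices.  Let $h_0$ be its
class.
\item If $\Lambda=\lambda_*$, then $Z$ is the union of two adjacent
arcs, and $C$ consists of their three endpoints.  We take $e_1$ and
$e_2$ if they are adjacent.  Otherwise we take $e_3$ and whichever of
$e_1,e_2$ is adjacent to it (either one, if both are).
\end{itemize}
In both cases $Z$ lies within distance $\Lambda/2$ of $C$.  In the
first case, \eqref{sep} yields
\begin{equation}\label{far}
\dist(u,v)\ge\dist(u,C)+\dist(v,C)-\Lambda
\qquad(u\in h_0,\ v\in W\setminus h_0).
\end{equation}

We say that a point is \emph{hidden} from a set $A\subset W$ if every
path in $S^2$ from $A$ to that point meets $Z$.  The complement of any
union of components of $S^2\setminus Z$ is path connected.  Therefore:
\begin{equation}\label{hide}
\begin{minipage}{0.82\textwidth}
a union of paths which start in $A$ and avoid $Z$ cannot separate two
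points hidden from $A$.
\end{minipage}
\end{equation}

\begin{proposition}\label{types}
There is a partition of $W$ into three pairs $B$, $B'$, $\{x,y\}$, and
there are numbers $b\le\lambda(B)$, $b'\le\lambda(B')$ and
$D,D'\ge\Lambda$, with the following properties:
\begin{enumerate}
\item if $h\cdot B=1$ then $\lambda(h)\ge D$, and if $h\cdot B'=1$
then $\lambda(h)\ge D'$;
\item $\dist(B,B')\ge D+D'-\Lambda$;
\item if $D>\Lambda$, then $C$ is disjoint from $B$ and three points
of $W\setminus B$ are hidden from $B$; likewise for $D'$ and $B'$.
\end{enumerate}
Moreover, the configuration is of one of two types.

\smallskip\noindent
{\rm Type I.}  We have $b=\lambda_1$, $\Lambda\le b'\le D'$ and
$S=bD+b'D'$, as well as
\[
\dist(x,y)\ge b',\qquad\dist(B,y)\ge D+b'-\Lambda.
\]
The set $T=B\cup\{x\}$ is hidden from $U=B'\cup\{y\}$.  Either
$C=\{x\}$, or $C=T$ and $D=\Lambda$.

\smallskip\noindent
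{\rm Type II.}  We have $\Lambda\ge\lambda_2$.  There is a number
$b_0\le\lambda(\{x,y\})$ such that $b,b',b_0$ are
$\lambda_1,\lambda_2,\lambda_2$ in some order, and
\[
S\le(\lambda_1+\lambda_2)\Lambda+b(D-\Lambda)+b'(D'-\Lambda).
\]
\end{proposition}

\begin{proof}
We use Lemma~\ref{levels} throughout.

\emph{Suppose that $[e_1]$ meets $[e_2]$.}  Then $P$ is disjoint from
$T=[e_1]\cup[e_2]$, and the nonzero elements of $V_2$ are the pairs in
$T$.  Let $B=[e_1]$ and $B'=P$.  Let $x$ be the third point of $T$, and
$y$ the remaining point.  Set
\[
(b,D,b',D')=(\lambda_1,\lambda_2,\lambda_3,\lambda_4).
\]
Property (1) holds, and $\dist(T,y)\ge b'$.  If $\Lambda=\lambda_2$,
then $C=T$ and $D=\Lambda$, and all the assertions for type~I are
immediate.

If $\Lambda<\lambda_2$, then $h_0=B$.  The circuit has a single vertex
$v$, since $B$ is the only pair at distance less than $\lambda_2$.  If
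$v\ne x$, then \eqref{far} gives
$\dist(B,x)\ge2\lambda_2-\Lambda>\lambda_2$, which is false.  Hence
$C=\{x\}$.  The remaining assertions for type~I follow from
\eqref{sep} and \eqref{far}.

\emph{Suppose that $[e_1]$ and $[e_2]$ are disjoint.}  Then $V_2$
consists of zero and three disjoint pairs.  The arc $e_3$ joins two of
them, and $P$ is the third.

If $\Lambda=\lambda_3$, let $B'=P$, and call the other two pairs $B$
and $\{x,y\}$.  If $\Lambda<\lambda_3$, then $h_0\in V_2$, and $C$ is
contained in another of the three pairs, which we call $\{x,y\}$.  Let
$B=h_0$, and let $B'$ be the last pair.  By \eqref{far} we have
$\dist(B,B')>\lambda_3$, so $e_3$ has an endpoint in $\{x,y\}$.

In both cases $P$ is one of $B,B'$.  Let the corresponding number $D$
or $D'$ be $\lambda_4$, and let the other be $\lambda_3$.  Define
$b,b',b_0$ by assigning $\lambda_1$ to the pair $[e_1]$ and $\lambda_2$
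to the other two pairs.  Then (1) holds.  Properties (2) and (3) are
immediate if $\Lambda=\lambda_3$, and follow from \eqref{sep} and
\eqref{far} otherwise.

If $\Lambda\ge\lambda_2$, we have type~II.  Indeed, the right-hand side
of the required inequality equals $S$ if $[e_1]\ne\{x,y\}$, and equals
$S+(\lambda_2-\lambda_1)(\lambda_3-\Lambda)$ if $[e_1]=\{x,y\}$.  If
$\Lambda<\lambda_2$, then as above $B=h_0=[e_1]$ and the circuit has a
single vertex, which we call $x$.  Now $b'=\lambda_2\le\dist(x,y)$,
and \eqref{sep} and \eqref{far} give type~I.
\end{proof}

\begin{lemma}\label{circ}
A circuit with vertices in $B$ has size at least $2D-\Lambda$, and one
with vertices in $B'$ has size at least $2D'-\Lambda$.  In type~I, a
circuit whose only vertex is $y$ has size at least $b'$.
\end{lemma}

\begin{proof}
Consider a circuit of size $d$ and class $h$, with vertices in $B$.
By the definition of $\Lambda$ we may assume $D>\Lambda$.  If $h$ meets
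$B$, then the circuit has one segment and $h\cdot B=1$, so $d\ge2D$.
Otherwise $h$ contains one or two of the three hidden points.  By
\eqref{sep} and \eqref{hide}, the projection of the circuit meets $Z$.
Hence $D\le\dist(B,C)\le(d+\Lambda)/2$.  The same argument applies to
$B'$.

Now let the vertex be $y$.  If the projection meets $Z$, then
$b'\le\dist(y,C)\le(d+\Lambda)/2$, and so $d\ge b'$.  If not, it does
not separate the points of $T$, so $h$ is disjoint from $T$.  Then
$h=B'$ and $d\ge2b'$.
\end{proof}

\section{Weighted Voronoi cells and Euler characteristic}
\label{s4}

We divide $W$ into \emph{groups}.  These are $B,B',\{x\},\{y\}$ in
type~I, and $B,B',\{x,y\}$ in type~II.  Two points in the same group
are \emph{partners}.  We attach numbers $p_v$ and $q_v$ to each point
$v$ according to the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c||c|c||c|c||c|}
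\hline
v& B& B'& x\text{ (type I)}& y\text{ (type I)}& x,y\text{ (type II)}\\
\hline\hline
p_v& b& b'& \Lambda& b'& b_0\\ \hline
q_v& D& D'& \Lambda& b'& \Lambda\\ \hline
\end{array}
\]
Define the \emph{weight} $w_v$ and the \emph{reach} $r_v$ by
\[
w_v=\tfrac14(q_v-\Lambda)\ge0,\qquad r_v=q_v+w_v=\Lambda+5w_v.
\]
By Proposition~\ref{types}, points $u,v$ in different groups satisfy
\begin{equation}\label{groups}
\dist(u,v)\ge q_u+q_v-\Lambda,
\end{equation}
with one exception: in type~I we only know that $\dist(y,B')\ge D'$.
In all cases $\dist(u,v)\ge\max(q_u,q_v)$ for points in different
groups.  It follows that $|w_u-w_v|<\dist(\tu,\tv)$ for any two
distinct sites.

Let $f_{\tv}=\dist(\,\cdot\,,\tv)-w_v$.  The \emph{cell} of $\tv$ is
the set where $f_{\tv}\le f_{\tu}$ for all sites $\tu\ne\tv$.  The
\emph{open cell} $\Omega_{\tv}$ is defined by the strict inequalities.
The cells are bounded and form a locally finite $\Gamma$-invariant
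cover of $X$.

If $\zeta$ lies in the cell of $\tv$, then the half-open segment
$[\tv,\zeta)$ lies in $\Omega_{\tv}$.  Indeed, along this segment
$f_{\tv}\le f_{\tu}$ by the triangle inequality.  Equality would put
$\tu$ and $\tv$ on one ray from $\zeta$, and would force
$|w_u-w_v|=\dist(\tu,\tv)$.  Since the graph $K_{3,3}$ is not planar,
three cells have at most two common points.  Thus the set $E$ of points
lying in three or more cells is locally finite.

Two sites are \emph{neighbors} if their cells have a common point
$\zeta\notin E$.  In each $\Gamma$-orbit of unordered pairs of
neighbors, choose one pair $\tu,\tv$ and one such point $\zeta$.
Project the path $[\tu,\zeta]\cup[\zeta,\tv]$ to $S^2$.  By the
previous paragraph, these projections are the edges of an embedded
graph $Y\subset S^2$ with vertex set $W$.  It may have loops and
multiple edges.  By the \emph{length} of an edge we mean
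$\dist(\tu,\tv)$.

The orbit of $\{\tu,\tv\}$ is determined by the homotopy class of the
edge in the sphere punctured at $W$.  So the edges are essential and
pairwise nonhomotopic.  By Euler's formula, $Y$ has at most $12$ edges.
The neighbors of $\tv$ come in opposite pairs $\tu,\sigma_{\tv}\tu$.
The number $k_v$ of such pairs is at most the degree of $v$ in $Y$.
Hence
\begin{equation}\label{euler}
\sum_{v\in W}k_v\le24.
\end{equation}

\begin{lemma}\label{own}
The neighbors of $\tv$ which lie over the group of $v$ are at distance
at least $r_v$ from $\tv$, apart from at most one exceptional pair.
This pair lies over the partner of $v$, at distance at least $p_v$.
For $v=y$ in type~I, the bound $r_v$ is to be replaced by $b'$.
\end{lemma}

\begin{proof}
Partners are at distance at least $p_v$.  So it suffices to exclude a
loop of $Y$ at $v$, or two edges joining $v$ to its partner, whose
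maximal length $d$ is less than the stated bound.  Such a cycle is a
simple closed curve with Weierstrass points on both sides.  One side
contains exactly one or exactly two of them.

If one side contains exactly two points, the cycle lifts to a loop in
$\Sigma$ whose class is that pair.  Straightening the edges gives a
circuit of size $d$.  Since $r_v\le2q_v-\Lambda$, this contradicts
Lemma~\ref{circ} or the definition of $\Lambda$.

Suppose one side contains exactly one point $z$.  If the cycle is a
loop, it joins $\tv$ to $\sigma_{\tz}\tv$ for some lift $\tz$, which is
the midpoint of these two sites.  The chosen point $\zeta$ is
equidistant from them, so $\dist(\zeta,\tz)\le\dist(\zeta,\tv)$ by
convexity.  As $\zeta$ is not in the cell of $\tz$, we get $w_z<w_v$.
Hence $z$ is in another group, and $d=2\dist(\tv,\tz)\ge2q_v$.

If the cycle has two edges, they join $\tv$ to sites $\tu$ and
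$\sigma_{\tz}\tu$ with midpoint $\tz$, and $z$ is again in another
group.  The $\CAT(0)$ inequality for the median \cite[Ch.~II.1]{BH}
gives
\[
d^2\ge\dist(\tv,\tz)^2+\dist(\tu,\tz)^2\ge2q_v^2.
\]
Both conclusions contradict $d<r_v\le\frac54q_v$.
\end{proof}

\begin{lemma}\label{five}
In type~I, at most five edges of $Y$ have both endpoints in $U$.
\end{lemma}

\begin{proof}
The weights vanish on $C$, and $\dist(u,C)\ge q_u$ for $u\in U$.  At a
point of $X$ lying over $Z$, some site over $C$ has $f\le\Lambda/2$,
while every site $\tu$ over $U$ has
$f_{\tu}\ge q_u-\Lambda/2-w_u\ge\Lambda/2$.  Such a point therefore
belongs to a cell over $T$.  The edges in question meet no such cell,
so they avoid $Z$.

By \eqref{hide}, they do not separate the points of $T$.  They thus
remain essential and pairwise nonhomotopic in the sphere punctured at
$U$ and at one point of $T$.  Complete them to an ideal triangulation
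of this four-punctured sphere.  It has six edges, at least one of which
ends at the last puncture.
\end{proof}

\section{Convex bodies in the tangent planes}
\label{s5}

The exponential map of $X$ at a site decreases neither distances nor
areas.  The following lemma extends the comparison of \cite{KS06} to
unequal weights.

\begin{lemma}\label{half}
Let $\tu\ne\tv$ be sites at distance $d$, and let $n\in T_{\tv}X$ be
the unit vector pointing to $\tu$.  Let $\xi\in T_{\tv}X$ satisfy
$\langle\xi,n\rangle<t/2$.  Assume that either
\begin{enumerate}
\item[(a)] $w_u\le w_v$ and $d-t\ge w_u-w_v$; or
\item[(b)] $w_u>w_v$, $d-t\ge3(w_u-w_v)$ and $|\xi|\le d$.
\end{enumerate}
Then $f_{\tv}(\exp\xi)<f_{\tu}(\exp\xi)$.
\end{lemma}

\begin{proof}
We have
\[
\dist(\exp\xi,\tu)-\dist(\exp\xi,\tv)\ge|\xi-dn|-|\xi|
=\frac{d\,(d-2\langle\xi,n\rangle)}{|\xi-dn|+|\xi|}.
\]
The numerator exceeds $d(d-t)$.  The denominator is at least $d$, and
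in case (b) it is at most $3d$.  In both cases the quotient exceeds
$w_u-w_v$.
\end{proof}

Let $\kappa=1/\cos\frac\pi8$ be the circumdiameter of the regular
octagon of unit width, whose area is $2\tau$.  For $\rho\ge1$, let
$\theta(\rho)$ be the area of the cap cut off from a disk of diameter
$\kappa$ by a line at distance $\rho/2$ from the center.  Put
\[
\theta_1=\theta(1)=\tfrac18\bigl(\tfrac\pi4\kappa^2-2\tau\bigr)
=0.01146\ldots
\]
We will use the numerical inequalities
\begin{equation}\label{num}
3\tau+2\theta_1>\tfrac54,\qquad\tfrac\pi8-12\theta_1>\tfrac14.
\end{equation}
The function $\theta$ is convex and vanishes for $\rho\ge\kappa$.
Since $\kappa<\frac98$, for $0\le\mu\le1$ we have
\begin{equation}\label{cap}
\theta\bigl(1+\tfrac14(1-\mu)\bigr)
\le\theta_1\max(0,2\mu-1)\le\theta_1\mu^2.
\end{equation}

Fix a lift $\tv$ of each $v\in W$.  Let $\pm n_1,\dots,\pm n_{k_v}$ be
the directions of its neighbors.  If there is an exceptional pair in
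Lemma~\ref{own}, let it correspond to $n_1$.  We choose numbers
$t_i\ge p_v$ and $s_v\ge0$ as follows.
\begin{itemize}
\item In type~II, and for $v\in T$ in type~I, let $t_i=p_v$ for all
$i$, and $s_v=r_v-p_v$.
\item For $v\in U$ in type~I, let $t_i=r_y$ if the $i$th pair lies over
$T$, and $t_i=b'$ if it lies over $U$.  Let $s_v=r_v-r_y$.  This is $0$
for $v=y$, and $\frac54(D'-b')$ for $v\in B'$.
\end{itemize}
Define the open convex set
\[
K_v^0=\bigl\{\xi\in T_{\tv}X:\ |\xi|<\tfrac12\kappa p_v,\
|\langle\xi,n_i\rangle|<\tfrac12t_i\text{ for all }i\bigr\}.
\]
Let $K_v$ be the Minkowski sum of $K_v^0$ and the segment of length
$s_v$ orthogonal to $n_1$ and centered at the origin.

The set $K_v^0$ is a disk with $2k_v$ caps removed, and it contains a
disk of diameter $p_v$.  Adding the segment therefore increases its
area by at least $p_vs_v$.  We obtain
\begin{equation}\label{body}
\tfrac12\area(K_v)\ge p_v^2\max\Bigl(\tfrac\pi8,\
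\tau+4\theta_1-\sum_i\theta(t_i/p_v)\Bigr)+\tfrac12p_vs_v.
\end{equation}

\begin{lemma}\label{inside}
We have $\exp(K_v)\setminus E\subset\Omega_{\tv}$.  Consequently
$\area(\Sigma)\ge\sum_v\area(K_v)$.
\end{lemma}

\begin{proof}
Every $\xi\in K_v$ satisfies $|\langle\xi,n_1\rangle|<t_1/2$ and
$|\langle\xi,n_i\rangle|<(t_i+s_v)/2$ for all $i$, as well as
$|\xi|<p_v+s_v$.  We check that Lemma~\ref{half} applies to each
neighbor $\tu$.  We take $t=t_1=p_v$ for the exceptional pair, and
$t=t_i+s_v$ otherwise.  In case (b) the condition $|\xi|\le d$ is then
automatic, since $p_v+s_v\le t\le d$.

If $u$ is in the group of $v$, the weights agree, and $t\le d$ by
Lemma~\ref{own}.  If $u$ is in another group and \eqref{groups} applies,
then $t=r_v$ and
\[
d-t\ge4w_u-w_v\ge\max\bigl(w_u-w_v,\ 3(w_u-w_v)\bigr).
\]
Two cases remain, both in type~I, with $d\ge D'$.  If $v=y$ and
$u\in B'$, then $t=b'$ and $d-t\ge4(w_u-w_v)\ge0$.  If $v\in B'$ and
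$u=y$, then $t=D'+w_v-w_u$, and (a) holds.

Thus $f_{\tv}<f_{\tu}$ on $\exp(K_v)$ for every neighbor $\tu$.  Hence
the connected set $\exp(K_v)\setminus E$ does not meet the boundary of
$\Omega_{\tv}$, and it contains $\tv$.  This proves the inclusion.  The
open cells are disjoint and are freely permuted by the deck group,
which gives the area bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
We show that $a=\frac12\sum_v\area(K_v)$ is at least the right-hand
side of \eqref{defect}.  Let
\[
\Phi_v=\max\bigl(\tfrac\pi8,\ \tau+(4-k_v)\theta_1\bigr).
\]

\emph{Type II.}  By \eqref{euler} we have $\sum_v\Phi_v\ge6\tau$.  Two
of the $p_v$ equal $\lambda_1$ and four equal $\lambda_2$.  Hence
\[
\sum_vp_v^2\Phi_v\ge
6\tau\lambda_1^2+\tfrac\pi2(\lambda_2^2-\lambda_1^2).
\]
Moreover,
\begin{align*}
\tfrac12\sum_vp_vs_v={}&\lambda_1(\lambda_2-\lambda_1)
+(\lambda_1+2\lambda_2)(\Lambda-\lambda_2)\\
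&+\tfrac54\bigl(b(D-\Lambda)+b'(D'-\Lambda)\bigr).
\end{align*}
We add these, using the inequalities
\[
\tfrac\pi2(\lambda_2+\lambda_1)+\lambda_1\ge
\tfrac54(\lambda_2+2\lambda_1),\qquad
\lambda_1+2\lambda_2\ge\tfrac54(\lambda_1+\lambda_2).
\]
By \eqref{body}, the result is
\[
a\ge6\tau\lambda_1^2+\tfrac54\bigl((\lambda_1+\lambda_2)\Lambda
-2\lambda_1^2+b(D-\Lambda)+b'(D'-\Lambda)\bigr).
\]
The bound on $S$ in Proposition~\ref{types} completes this case.

\emph{Type I.}  Let $m$ be the number of edges of $Y$ with both
endpoints in $U$, and $m'$ the number of edges joining $T$ to $U$.
Then $m\le5$ by Lemma~\ref{five}, and $m'\le12$.  Also
$\sum_{v\in T}k_v\le24-2m-m'$.  By \eqref{body},
\begin{align*}
\tfrac12\sum_{v\in T}\area(K_v)\ge{}&
\lambda_1^2\bigl(3\tau+(2m+m'-12)\theta_1\bigr)
+\tfrac\pi8(\Lambda^2-\lambda_1^2)\\
&+\lambda_1(\Lambda-\lambda_1)+\tfrac54\lambda_1(D-\Lambda).
\end{align*}
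Next, \eqref{cap} with $\mu=\Lambda/b'$ gives
$b'^2\theta(r_y/b')\le\theta_1\Lambda^2$.  So \eqref{body} yields
\[
\tfrac12\sum_{v\in U}\area(K_v)\ge
b'^2\bigl(3\tau+(12-2m)\theta_1\bigr)-m'\theta_1\Lambda^2
+\tfrac54b'(D'-b').
\]
The sum of these two estimates is
\begin{align*}
a\ge{}&6\tau\lambda_1^2
+\bigl(3\tau+(12-2m)\theta_1\bigr)(b'^2-\lambda_1^2)
+\bigl(\tfrac\pi8-m'\theta_1\bigr)(\Lambda^2-\lambda_1^2)\\
&+\lambda_1(\Lambda-\lambda_1)
+\tfrac54\bigl(\lambda_1(D-\Lambda)+b'(D'-b')\bigr).
\end{align*}
By \eqref{num}, the second term is at least
$\frac54(b'^2-\lambda_1^2)$, and the third is at least
$\frac12\lambda_1(\Lambda-\lambda_1)$.  Therefore
\[
a\ge6\tau\lambda_1^2+\tfrac54(\lambda_1D+b'D'-2\lambda_1^2),
\]
and $\lambda_1D+b'D'=S$.
\end{proof}

\section{Singular metrics and the case of equality}
\label{s6}

Now let $\G$ be any $\CAT(0)$ metric, and let $J$ be the hyperelliptic
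involution of its conformal structure.  As in \cite{KS06}, consider
the average $\bar\G=\frac12(\G+J^*\G)$.  It has the same area as $\G$.
It is $\CAT(0)$, because $\log(e^{2u}+e^{2u'})$ is subharmonic when $u$
and $u'$ are.  Every curve $\omega$ satisfies
\begin{equation}\label{av}
\tfrac12\bigl(\length_{\G}(\omega)+\length_{\G}(J\omega)\bigr)
\le\length_{\bar\G}(\omega).
\end{equation}
The inequality is strict if $\G$ and $J^*\G$ differ on a subset of
$\omega$ of positive length.

Write $\bar\G=e^{2\varphi}\G_0$ with $\G_0$ hyperbolic.  The $\CAT(0)$
condition reads $\Delta\varphi\ge-1$ in the sense of distributions.  On
the hyperbolic plane, convolve $\varphi$ with a smooth radial
probability density supported in a disk of radius $1/n$.  The result
$\varphi_n$ is smooth and $\Gamma$-invariant, with
$\Delta\varphi_n\ge-1$.  So $\G_n=e^{2\varphi_n}\G_0$ is a smooth
$J$-invariant metric of nonpositive curvature.

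The mean value inequality gives $\varphi_n\ge\varphi-O(n^{-2})$.  As
$\varphi$ is upper semicontinuous, the $\varphi_n$ are uniformly
bounded above and converge pointwise to $\varphi$.  By dominated
convergence, $\area(\G_n)\to\area(\G)$.  The same facts show that the
distances of $\G_n$ converge locally uniformly on $X$ to that of
$\bar\G$.

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Lemma~\ref{basis} and Proposition~\ref{key} to $\G_n$.  The loops
$\gamma_j$ are $J$-invariant.  By \eqref{av}, their $\G$-lengths are at
most $1+o(1)$ times their $\G_n$-lengths.  These $\G$-lengths are at
least $\sys(\G)>0$, so they are also bounded above.  Only finitely many
free homotopy classes occur, and passing to a subsequence gives
\eqref{opt}.

For $\go$ the right-hand side of \eqref{opt} equals $2\sys^2$
\cite{KS06}, so the inequality cannot be strict.  Conversely, suppose
that no paired basis for $\G$ makes it strict, and normalize the area
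to $12\tau$.  Since $3\tau<\frac54$, inequality \eqref{defect} for
$\G_n$ forces $S\to2$ and $S-2\lambda_1^2\to0$.  Hence all the
$\lambda_j$ tend to $1$.  So do the $p_v$ and the $t_i$, while
$s_v\to0$.

Identify the tangent planes with $\R^2$ by orientation-preserving
isometries.  Along a subsequence, each $K_v$ converges to a closed
convex set $K_v^\infty$.  It is the intersection of a disk of diameter
$\kappa$ with $k_v$ centered strips of unit width, and
$\sum k_v\le24$.  The proof of Proposition~\ref{key} shows that
$\sum_v\area(K_v^\infty)=\area(\Sigma)$.

\emph{The limit bodies tile the surface.}  The inverses of the
exponential maps at $\tv$ are $1$-Lipschitz.  They subconverge to a
surjective map $L_v\colon X\to\R^2$, which is $1$-Lipschitz for
$\bar\G$.  By weak continuity of Jacobians, $\Jac L_v\ge0$ almost
everywhere.  Let $O_v$ be the preimage of the interior of $K_v^\infty$.
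By Lemma~\ref{inside}, the sets $O_v$ and their deck translates are
disjoint.  The area formula gives
\[
\area(K_v^\infty)\le\int_{O_v}\Jac L_v\le\area(O_v,\bar\G),
\]
and summing over $v$ shows that equality holds throughout.

Thus on $O_v$ the map $L_v$ has isometric differential and multiplicity
one almost everywhere.  It is therefore holomorphic and injective, and
$\bar\G=|dL_v|^2$ on $O_v$.  Its inverse extends to a $1$-Lipschitz map
$K_v^\infty\to X$.  This extension is an isometric embedding, since
$L_v$ is a $1$-Lipschitz left inverse.  The images and their translates
form a locally finite tiling of $X$ by convex sets.

\emph{The tiling is that of $\go$.}  Two convex tiles can meet only in
a point or a segment, so every tile is a polygon.  Hence the $2k_v$
removed caps cover the circle of diameter $\kappa$.  Each covers an
eighth of it, so $k_v\ge4$.  It follows that $k_v=4$ for all $v$, and
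that the tiles are regular octagons.

Consider a point at which $i$ corners of tiles and $j$ interiors of
sides meet.  Its total angle is $\frac{3\pi}4i+\pi j\ge2\pi$.  The
excess over $2\pi$ is then at least $\frac\pi{12}i$, with equality only
for $(i,j)=(3,0)$ and $(0,2)$.  There are $48$ corners on $\Sigma$, and
the total excess is $4\pi$ by Gauss--Bonnet.  So equality holds at
every point: the tiling is edge to edge, with three octagons at each
vertex.

Its quotient by $J$ is a decomposition of $S^2$ into six
quadrilaterals, three at each vertex.  Giving each the shape of a face
of the spherical cube produces a round sphere, so this decomposition is
the cube.  Hence $\bar\G$ is homothetic to $\go$.

\emph{The metric was already invariant.}  The preimages of the twelve
edges of the dual octahedron are systolic loops of $\bar\G$.  Each is
the core of a $J$-invariant flat cylinder of systolic loops, and these
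cylinders cover $\Sigma$.  Each of the twelve loops belongs to a paired
basis of such loops, given by two disjoint paths of two edges in the
octahedron.

Suppose that $\G\ne J^*\G$.  Being defined by subharmonic functions,
the two metrics differ on a set of positive measure.  By Fubini's
theorem, \eqref{av} is strict for a closed geodesic $\omega$ of one of
the cylinders.  The loop $J\omega$ is homotopic to $\omega$ up to
orientation, so $|\omega|_{\G}<\sys(\bar\G)$.  The other eleven classes
have $\G$-length at most $\sys(\bar\G)$.  We obtain a paired basis for
which \eqref{opt} is strict, a contradiction.  Hence $\G=\bar\G$.
\end{proof}

\begin{thebibliography}{BMM24}

\bibitem[BKP21]{BKP} Balacheff, F.; Karam, S.; Parlier, H.: The minimal
length product over homology bases of manifolds.  {\em Math. Ann.}
\textbf{380} (2021), 825--854.

\bibitem[BPS12]{BPS} Balacheff, F.; Parlier, H.; Sabourau, S.: Short
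loop decompositions of surfaces and the geometry of Jacobians.  {\em
Geom. Funct. Anal.} \textbf{22} (2012), 37--73.

\bibitem[Bav92]{Bav} Bavard, C.: La systole des surfaces
hyperelliptiques.  {\em Pr\'epubl. \'Ec. Norm. Sup. Lyon} \textbf{71}
(1992).

\bibitem[BH99]{BH} Bridson, M.; Haefliger, A.: {\em Metric spaces of
non-positive curvature.}  Springer, Berlin, 1999.

\bibitem[BMM22]{BMM1} Buser, P.; Makover, E.; Muetzel, B.: Short
homology bases for hyperelliptic hyperbolic surfaces.
\texttt{arXiv:2206.07213}

\bibitem[BMM24]{BMM2} Buser, P.; Makover, E.; Muetzel, B.: Translation
surfaces with large systoles.  \texttt{arXiv:2403.14923}

\bibitem[CV26]{CV} Chodosh, O.; Vikman, N.: Macroscopic scalar
curvature bounds on surfaces.  \texttt{arXiv:2609.00186}

\bibitem[CK03]{CK} Croke, C.; Katz, M.: Universal volume bounds in
Riemannian manifolds.  {\em Surveys in Differential Geometry}
\textbf{8} (2003), 109--137.

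\bibitem[HS89]{HS} Haas, A.; Susskind, P.: The geometry of the
hyperelliptic involution in genus two.  {\em Proc. Amer. Math. Soc.}
\textbf{105} (1989), 159--165.

\bibitem[He19]{He} Hebda, J.: The primitive length spectrum of 2-D tori
and generalized Loewner inequalities.  {\em Trans. Amer. Math. Soc.}
\textbf{372} (2019), 6371--6401.

\bibitem[KS06]{KS06} Katz, M.; Sabourau, S.: An optimal systolic
inequality for CAT(0) metrics in genus two.  {\em Pacific J. Math.}
\textbf{227} (2006), 95--107.

\bibitem[KS15]{KS15} Katz, M.; Sabourau, S.: Dyck's surfaces, systoles,
and capacities.  {\em Trans. Amer. Math. Soc.} \textbf{367} (2015),
4483--4504.

\bibitem[KS26]{KS26} Katz, M.; Sabourau, S.: Klein bottle and optimal
systolic inequality for nonpositively curved surfaces.
\texttt{arXiv:2609.06705}

\bibitem[Ke67]{Ke} Keen, L.: An extremal length on a torus.  {\em J.
Analyse Math.} \textbf{19} (1967), 203--206.

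\bibitem[Mu84]{Mu} Mumford, D.: {\em Tata lectures on theta II.}
Birkh\"auser, Boston, 1984.

\bibitem[Re93]{Re} Reshetnyak, Yu.: Two-dimensional manifolds of
bounded curvature.  In {\em Geometry IV}, Encyclopaedia Math. Sci.
\textbf{70}, Springer, Berlin, 1993.

\bibitem[Sa04]{Sa} Sabourau, S.: Systoles des surfaces plates
singuli\`eres de genre deux.  {\em Math. Z.} \textbf{247} (2004),
693--709.

\end{thebibliography}
\end{document}
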